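\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\begin{document}

\title{\bf Non-Gaussianities from the Non-locality of General Relativity at One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the non-locality which General Relativity induces in the matter sector leaves a calculable imprint on primordial correlation functions. For a slowly rolling inflaton and an arbitrary conformal field theory which interact only through gravity, we obtain the bispectrum and the trispectrum at order $NG_N^2$ in closed form, where $N$ measures the central charge. The bispectrum contains a new logarithmic shape with coefficient $2NG_NH^2\epsilon/(45\pi)$. This shape respects the single field consistency relation, and it cannot be reproduced by a speed of sound or by a local counterterm. It is too small to be seen in the Cosmic Microwave Background for any $N$ for which perturbation theory applies.
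\end{abstract}

\newpage

\section{Introduction}

Although the short distance completion of General Relativity is unknown, the theory makes definite quantum predictions at low energies \cite{Donoghue}. Unknown heavy physics changes only the coefficients of local operators. Loops of massless fields also generate non-local terms, whose coefficients are fixed by the light particle content. Inflation is a natural place to look for these terms, since it may probe the largest curvature accessible to observation.

The simplest non-local effect is the vacuum polarization of the graviton. In flat space, matter loops replace the factor $1/q^2$ in the spin 2 part of the propagator by \cite{Tomboulis,Han,Aydemir}
\begin{equation}\label{dressed}
\frac{1}{q^2}\left[1-\frac{NG_Nq^2}{120\pi}\ln\left(-\frac{q^2}{\mu^2}\right)\right]^{-1},
\qquad N=N_s+3N_f+12N_V ,
\end{equation}
for $N_s$ real scalars, $N_f$ Weyl fermions and $N_V$ vectors, where $q^2$ is the squared invariant mass. Calmet, Croon and Fritz \cite{CCF} pointed out that this leads to non-local self-interactions of a scalar field at order $NG_N^2$, an observation later extended to other spins \cite{ACL}. They argued that an inflaton then acquires a speed of sound $c_s\approx1-2NG_NH^2\epsilon/(15\pi)$, and hence small non-Gaussianities. Their estimate uses a flat space operator and assigns the value one to its kernel at coincident points, where the kernel is singular. No correlation function was computed.

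Gravitationally coupled matter loops are well studied in the scalar and tensor two-point functions \cite{Weinberg05,Chaicherdsakul,SZ,FRV,dRDP,BGR}. One-loop bispectra are known for self-interactions of the inflaton \cite{BGU} and for its direct couplings to other fields \cite{XZ}. Direct couplings to a conformal sector were studied by Green et al.\ \cite{Green}, and Pimentel and Yang \cite{PY} obtained the full shapes, including those from stress tensor exchange. These shapes have free amplitudes and are derived in the limit in which metric fluctuations decouple. That limit removes the effect of (\ref{dressed}), which is present in every model. As far as we know, the non-Gaussianities due to this effect have not been calculated.

The aim of this paper is to calculate them. We shall allow for any conformal matter sector, free or strongly coupled, and work to leading order in slow roll. Our main results are the bispectrum (\ref{B}) and the trispectrum (\ref{T}).

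\section{Effective theory and non-locality in de Sitter space}

We use the signature $(-,+,+,+)$, set $M^2=1/(8\pi G_N)$, and start from
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{M^2}{2}R+\alpha C^2+\beta R^2-\frac12(\partial\phi)^2-V(\phi)\right]+S_{\rm CFT},
\end{equation}
where $C_{\mu\nu\rho\sigma}$ is the Weyl tensor. The conformal field theory has the trace anomaly $(c\,C^2-a_EE_4)/(16\pi^2)$, with $E_4$ the Euler density. A term $\Box R$ in the anomaly is absorbed into $\beta$. We define $N=120c$, which agrees with (\ref{dressed}) for free conformal fields, and count $a_E$, $\alpha$ and $\beta$ as being of order $N$.

We expand around de Sitter space, with scale factor $a=-1/(H\eta)$, in the Bunch--Davies vacuum. All vacuum energies are included in $H$. To leading order in slow roll the potential is linear, with slope $V_\phi=-3H\dot\phi$, and $\phi=\dot\phi\,t+\varphi$ where $\varphi$ is massless. We count powers of $G_N$ at fixed $H$ and $\dot\phi$, so that $\epsilon=\dot\phi^2/(2M^2H^2)$ is of order $G_N$.

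The inflaton sources a metric perturbation $h_{\mu\nu}$ of order $G_N$. The term of order $h^n$ in the matter effective action therefore contributes at order $NG_N^n$, and each graviton or inflaton loop costs a further power of $G_N$. The connected three- and four-point functions at order $NG_N^2$ thus require only the quadratic term. We omit terms of order $G_N^2$ which do not contain $N$.

Write $g_{\mu\nu}=a^2(\eta_{\mu\nu}+h_{\mu\nu})$. The matter effective action of this metric is that of $\eta_{\mu\nu}+h_{\mu\nu}$ plus the integrated anomaly. In flat space the two-point function of the stress tensor is fixed by $c$ up to contact terms \cite{OP}. The terms containing $c$ and $\alpha$ are therefore the same as for free fields \cite{CV,FRV,DEM},
\begin{equation}\label{GC}
\Gamma_C=\int d^4x\;C^{\mu\nu\rho\sigma}\left[\alpha-\kappa\ln\left(-\frac{\partial^2}{\mu^2}\right)+\kappa\ln a^2\right]C_{\mu\nu\rho\sigma},
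\qquad\kappa=\frac{N}{3840\pi^2}.
\end{equation}
From now on $C$ is the linearized Weyl tensor of $\eta_{\mu\nu}+h_{\mu\nu}$. For $a=1$, the logarithm reproduces (\ref{dressed}). Eliminating the curvature with Einstein's equations then gives the flat space operator
\begin{equation}\label{flatop}
-\frac{NG_N^2}{30}\left[T^{\mu\nu}\ln\left(-\frac{\partial^2}{\mu^2}\right)T_{\mu\nu}-\frac13\,T\ln\left(-\frac{\partial^2}{\mu^2}\right)T\right],
\end{equation}
where $T_{\mu\nu}$ is the stress tensor of the inflaton. This operator exchanges spin 2. It replaces the operator $O_8$ of \cite{CCF}, which is a product of two scalars.

The part of the anomaly proportional to $a_E$ contributes to the matter stress tensor the local expression \cite{Page}
\begin{equation}
-\frac{a_E}{8\pi^2}\left[R_\mu{}^\rho R_{\rho\nu}-\frac23RR_{\mu\nu}-\frac12g_{\mu\nu}R^{\rho\sigma}R_{\rho\sigma}+\frac14g_{\mu\nu}R^2\right]
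\end{equation}
and a multiple of $R^{\rho\sigma}C_{\mu\rho\nu\sigma}$, up to terms of order $h^2$. To first order around de Sitter space the latter vanishes, and the bracket equals $3H^4g_{\mu\nu}-2H^2(G_{\mu\nu}+3H^2g_{\mu\nu})$. Thus $a_E$ only shifts the vacuum energy and the Planck mass. Using also $R^2=(R-12H^2)^2+24H^2(R-6H^2)$, we arrive at
\begin{equation}\label{Seff}
S_{\rm eff}=\int d^4x\sqrt{-g}\left[\frac{M_*^2}{2}(R-6H^2)+\beta(R-12H^2)^2-\frac12(\partial\phi)^2-V_\phi\phi\right]+\Gamma_C ,
\end{equation}
with $M_*^2=M^2+\left(48\beta-a_E/4\pi^2\right)H^2$.

We now have to implement causality, which we do by evaluating (\ref{Seff}) on the closed time path. Let $Z[J]=\langle\exp\int d^3x\,J\varphi\rangle$, where $\varphi$ is taken in the spatially flat gauge at a late time $\eta_0$. To first order, a correction $\delta S$ to the action changes $\ln Z$ by $i\,\delta S$ evaluated on the uncorrected classical solution. As in \cite{BG,Green}, we rotate the two branches of the path onto the line $\eta=\eta_0+i\tau$. Then $i\int d\eta$ becomes $\int_{-\infty}^\infty d\tau$, and the contour ordered logarithm in (\ref{GC}) becomes the Euclidean one. For $\eta_0\to0$ the solution for the inflaton is
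\begin{equation}\label{mode}
\varphi_{\bf k}=\frac{H^2}{2k^3}J_{\bf k}\,f_k,\qquad f_k=(1+ku)e^{-ku},\qquad u=|\tau| .
\end{equation}

Loop corrected correlators are distributions in time \cite{FRV}. We therefore understand $\varphi$ to be averaged over a fixed proper time interval around $\eta_0$ before the limit is taken. In this interval $\partial_\eta\varphi=O(\eta_0)$, so the constraints give a bounded lapse and a shift of order $\eta_0$. The Weyl tensor contains no time derivative of the lapse and at most one of the shift, and it remains bounded. Since the interval has conformal length $O(\eta_0)$, it does not contribute in the limit.

On the rotated contour $\ln a^2=-\ln(H^2\tau^2)+i\pi\,{\rm sgn}\,\tau$. The last term drops out because $C^2$ will be even in $\tau$. For modes of spatial momentum $s$, the kernel in (\ref{GC}) thus defines the bilinear form
\begin{equation}\label{form}
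\langle X,Y\rangle=\int d\tau\,X(\bar\alpha-\kappa{\cal L})Y,\qquad
{\cal L}=\ln(s^2-\partial_\tau^2)+\ln\tau^2+2\gamma_E ,
\end{equation}
where $\bar\alpha=\alpha-2\kappa[\ln(H/\mu)-\gamma_E]$ and $\gamma_E$ is Euler's constant.

We shall need this form only on the functions $e_x^+=e^{-xu}$ and $e_x^-={\rm sgn}\,\tau\;e^{-xu}$. Their Fourier transforms are $2x/(\omega^2+x^2)$ and $2i\omega/(\omega^2+x^2)$. Using partial fractions and
\begin{equation}
\int\frac{d\omega}{2\pi}\frac{\ln(\omega^2+s^2)}{\omega^2+x^2}=\frac{\ln(x+s)}{x},\qquad
\int d\tau\,e^{-Eu}\left(\ln\tau^2+2\gamma_E\right)=-\frac{4\ln E}{E},
\end{equation}
we find, with $E=x+y$,
\begin{equation}\label{rule}
\langle u^me_x^\pm,u^ne_y^\pm\rangle=(-\partial_x)^m(-\partial_y)^n\left[\frac{2\bar\alpha}{E}-\kappa I_\pm(x,y)\right],
\end{equation}
\begin{align}
I_+&=\frac{4}{y^2-x^2}\left[y\ln\frac{x+s}{E}-x\ln\frac{y+s}{E}\right],\nonumber\\
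I_-&=\frac{4}{y^2-x^2}\left[y\ln\frac{y+s}{E}-x\ln\frac{x+s}{E}\right].\label{seeds}
\end{align}
Both functions are regular at $x=y$. The function $I_+$ is familiar from the bubble diagram of a conformally coupled scalar \cite{CLMSV}.

It remains to express $C$ in terms of the inflaton. Since $C$ is gauge invariant, we may use the metric
\begin{equation}
ds^2=a^2\left[-(1+2\Phi)d\eta^2+2U_i\,d\eta\,dx^i+\big((1-2\Psi)\delta_{ij}+\gamma_{ij}\big)dx^idx^j\right],
\end{equation}
with $U_i$ transverse and $\gamma_{ij}$ transverse and traceless. Up to total spatial derivatives, the electric and magnetic parts of the Weyl tensor give
\begin{equation}\label{C2}
C^2=\frac43\left[\nabla^2(\Phi+\Psi)\right]^2+(\partial_iU_j')^2-(\nabla^2U_j)^2
+\frac12(\gamma_{ij}''+\nabla^2\gamma_{ij})^2-2(\partial_k\gamma_{ij}')^2 ,
\end{equation}
where a prime denotes $\partial_\eta$. We have not integrated by parts in time, because (\ref{GC}) contains $\ln a^2$.

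Let ${\cal H}=a'/a$ and $T_{0i}=\partial_ij+T_{0i}^\perp$. The linearized Einstein equations are
\begin{gather}
\nabla^2\Psi-3{\cal H}(\Psi'+{\cal H}\Phi)=\frac{T_{00}}{2M^2},\qquad \Psi'+{\cal H}\Phi=\frac{j}{2M^2},\nonumber\\
\hat s_i\hat s_j\left(\partial_i\partial_j-\tfrac13\delta_{ij}\nabla^2\right)(\Psi-\Phi)=\left(\hat s_i\hat s_j-\tfrac13\delta_{ij}\right)\frac{T_{ij}}{M^2},\label{einstein}\\
\nabla^2U_i=-\frac{2T_{0i}^\perp}{M^2},\qquad
\gamma_{ij}''+2{\cal H}\gamma_{ij}'-\nabla^2\gamma_{ij}=\frac{2T_{ij}^{TT}}{M^2},\nonumber
\end{gather}
where $\hat{\bf s}$ is the direction of the momentum. The three scalar equations give $\nabla^2(\Phi+\Psi)=w/M^2$ with
\begin{equation}\label{w}
w=T_{00}+3{\cal H}j-\frac32\left(\hat s_i\hat s_j-\frac13\delta_{ij}\right)T_{ij}.
\end{equation}

The scalar part of the Weyl tensor is thus determined by the stress tensor at the same time. This is what will allow us to obtain the bispectrum in a compact form.

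\section{The bispectrum}

Let $\langle\zeta\zeta\rangle=A/k^3$ with $A=H^4/(2\dot\phi^2)$, omitting here and below the factor $(2\pi)^3\delta^3(\sum{\bf k}_i)$. We define $K=k_1+k_2+k_3$, $e_2=k_1k_2+k_2k_3+k_3k_1$ and $e_3=k_1k_2k_3$.

The bispectrum of the local theory is known \cite{Maldacena,Creminelli,CHKS}. For Einstein gravity and an inflaton with a small additional interaction $\xi(\partial\phi)^4$, it is
\begin{equation}\label{local}
B_\zeta=\frac{A^2}{2e_3^3}\left[(1-n_s)\sum_ik_i^3+\epsilon\,S_\epsilon+(c_s^{-2}-1)S_c\right]
\end{equation}
to first order in slow roll and in $c_s^{-2}-1=8\xi\dot\phi^2$, where
\begin{align}
S_\epsilon&=-3K^3+10Ke_2-28e_3+\frac{8e_2^2}{K},\nonumber\\
S_c&=K^3-3Ke_2+11e_3-\frac{4e_2^2}{K}-\frac{4e_2e_3}{K^2}.
\end{align}
This covers all terms of (\ref{Seff}) except $\Gamma_C$. Indeed, on the classical solution $R-12H^2=[(\partial\phi)^2+4V_\phi\phi]/M^2$. The term proportional to $\beta$ therefore gives $\xi=\beta/M^4$, together with corrections to the potential and to the normalization of $\phi$. At our order these corrections enter (\ref{local}) only through $n_s$. We must also replace $M$ by $M_*$ in $\epsilon$.

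We now turn to $\Gamma_C$. It does not affect the background, whose Weyl tensor vanishes. It therefore leaves the relation between $\zeta$ and $\varphi$ unchanged, and in its contribution we may use $\zeta=-H\varphi/\dot\phi$.

The part of $T_{\mu\nu}$ linear in $\varphi$ has $T_{00}=a\dot\phi(\varphi'-3{\cal H}\varphi)$ and $j=a\dot\phi\varphi$, and it sources no vector or tensor mode. For the mode $f_k$, equation (\ref{w}) gives
\begin{equation}\label{w1}
w_k=a\dot\phi\,f_k'=-\frac{\dot\phi}{H}k^2e^{-ku}.
\end{equation}

For the quadratic part, consider two modes with total momentum ${\bf s}={\bf k}_1+{\bf k}_2$, and let
\begin{equation}\label{vars}
x=k_1+k_2,\quad d=k_1-k_2,\quad p=k_1k_2,\quad D=x^2-s^2,\quad\Pi=\frac{3d^2}{s^2}-1 .
\end{equation}
We insert $T_{00}=\frac12[\varphi'^2+(\nabla\varphi)^2]$, $T_{0i}=\varphi'\partial_i\varphi$ and the traceless part of $\partial_i\varphi\partial_j\varphi$ into (\ref{w}). Since $f_k'=k^2\eta\,e^{-ku}$ and $\eta^2=-u^2$, the cross term is
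\begin{align}
e^{xu}w_{12}={}&-p^2u^2+\left[3(\hat{\bf s}\cdot{\bf k}_1)(\hat{\bf s}\cdot{\bf k}_2)-2\,{\bf k}_1\cdot{\bf k}_2\right](1+xu+pu^2)\nonumber\\
&-\frac{3}{s^2}\left[({\bf s}\cdot{\bf k}_2)k_1^2(1+k_2u)+({\bf s}\cdot{\bf k}_1)k_2^2(1+k_1u)\right].
\end{align}
With ${\bf s}\cdot{\bf k}_{1,2}=(s^2\pm xd)/2$ and ${\bf k}_1\cdot{\bf k}_2=(2s^2-x^2-d^2)/4$, this becomes
\begin{gather}
w_{12}=(b_0+b_1u+b_2u^2)e^{-xu},\label{w2}\\
b_0=\frac{\Pi(3x^2-s^2)}{12}-\frac{s^2}{3},\qquad
b_1=\frac{\Pi x(2s^2-x^2-d^2)}{8},\qquad
b_2=-\frac{\Pi pD}{4}.\nonumber
\end{gather}

By (\ref{C2}), the term of $\ln Z$ cubic in $J$ is $8/(3M^4)$ times the form (\ref{form}) evaluated between the linear and the quadratic parts of $w$. Differentiating three times with respect to $J$ and converting to $\zeta$, we obtain
\begin{equation}\label{dB}
\delta B_\zeta=\frac{A^2}{2e_3^3}\,\frac{16\epsilon H^2}{3M^2}\sum_{\rm cyc}k^2\langle e^{-ku},w_{12}\rangle ,
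\qquad k=s=k_3 ,
\end{equation}
where the sum runs over the three choices of the momentum called $k_3$.

For $y=s=k$ the function $I_+$ reduces to $-4\chi(x)$, with
\begin{equation}
\chi=\frac{x\ell}{D},\qquad \ell=\ln\frac{K}{2k},\qquad K=x+k .
\end{equation}
The rule (\ref{rule}) then gives $k^2\langle e^{-ku},w_{12}\rangle=2\bar\alpha Q+4\kappa F$, where
\begin{equation}\label{QF}
Q=k^2\left(\frac{b_0}{K}+\frac{b_1}{K^2}+\frac{2b_2}{K^3}\right),\qquad
F=k^2\left(b_0\chi-b_1\partial_x\chi+b_2\partial_x^2\chi\right).
\end{equation}

The first expression simplifies to
\begin{equation}
Q=\frac{k^3\Pi}{4}-\frac{k^4(\Pi+1)}{3K}+\frac{k^2\Pi e_3}{2K^2}.
\end{equation}
From $k^2\Pi=3K^2-6Kk+2k^2-12e_3/k$ we get the cyclic sums
\begin{gather}
\sum k^2\Pi=5K^2-16e_2,\qquad\sum k^3\Pi=-K^3+6Ke_2-30e_3,\nonumber\\
\sum k^4(\Pi+1)=6e_2^2-18Ke_3 ,
\end{gather}
and therefore
\begin{equation}\label{sumQ}
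\sum_{\rm cyc}Q=-\frac{K^3}{4}+\frac{3Ke_2}{2}+e_3-\frac{2e_2^2}{K}-\frac{8e_2e_3}{K^2}=2S_c+\frac34S_\epsilon .
\end{equation}

For the second expression we need
\begin{align}
\partial_x\chi&=-\frac{(x^2+k^2)\ell}{D^2}+\frac{x}{DK},\nonumber\\
\partial_x^2\chi&=\frac{2x(x^2+3k^2)\ell}{D^3}-\frac{2(x^2+k^2)}{D^2K}-\frac{x}{DK^2}.
\end{align}
Collecting the logarithmic and the rational terms, we find
\begin{align}
F={}&\frac{xk^4}{12D^2}\left[\Pi\,(4k^2-7x^2+3d^2)-4D\right]\ln\frac{K}{2k}\nonumber\\
&+k^2\Pi\left[\frac{2x^4-k^2(x^2+d^2)}{8DK}+\frac{x(x^2-d^2)}{16K^2}\right].\label{F}
\end{align}

Adding (\ref{dB}) to the local contribution gives the bispectrum including all terms of order $NG_N^2$:
\begin{equation}\label{B}
\boxed{\;B_\zeta=\frac{A^2}{2(k_1k_2k_3)^3}\left[(1-n_s)\sum_ik_i^3+\epsilon_*S_\epsilon+\Delta\,S_c+\lambda\epsilon\sum_{\rm cyc}F\right]\;}
\end{equation}
Here $n_s$ is the corrected spectral index, and
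\begin{gather}
\lambda=\frac{NH^2}{180\pi^2M^2}=\frac{2NG_NH^2}{45\pi},\qquad
\Delta=\left(\frac{64\bar\alpha}{3}+16\beta\right)\frac{\epsilon H^2}{M^2},\nonumber\\
\epsilon_*=\epsilon\left[1+\left(\frac{a_E}{4\pi^2}+8\bar\alpha-48\beta\right)\frac{H^2}{M^2}\right].\label{coeffs}
\end{gather}
The unknown Wilson coefficients multiply only the shapes which were already present in (\ref{local}).

The dependence on $\bar\alpha$ can be checked by an independent argument, since a local $C^2$ term can be eliminated with the equations of motion \cite{Weinberg08}. Let $\delta R_{\mu\nu}=R_{\mu\nu}-3H^2g_{\mu\nu}$, with trace $\delta R$. Up to the Euler density,
\begin{equation}
\alpha C^2=2\alpha\left(\delta R_{\mu\nu}\delta R^{\mu\nu}-\tfrac13\delta R^2\right)-4\alpha H^2(R-6H^2).
\end{equation}
The first term gives $\xi=4\alpha/(3M^4)$, and the second shifts $M^2$ by $-8\alpha H^2$. Inserted in (\ref{local}), these yield exactly the coefficients $64/3$ and $8$ in (\ref{coeffs}).

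Let us now examine the new shape. The poles of (\ref{F}) at $D=0$ are spurious, because $\chi$ is analytic at $x=k$:
\begin{equation}\label{chiexp}
k\chi=\frac14+\frac{x-k}{16k}-\frac{7(x-k)^2}{96k^2}+\dots
\end{equation}
There is thus no singularity for folded triangles.

For squeezed triangles, put $k_3=q\ll\bar k=(k_1+k_2)/2$ and $k_1-k_2=q\cos\theta$. The term of the cyclic sum with $k=q$ tends to $\frac58\bar kq^2(3\cos^2\theta-1)$. The other two terms follow from (\ref{QF}) and (\ref{chiexp}). Their parts linear in $q$ cancel, and they leave $\bar kq^2(67\cos^2\theta-31)/48$. Hence
\begin{equation}\label{squeezed}
\sum_{\rm cyc}F=\frac{\bar kq^2}{48}\left(157\cos^2\theta-61\right)+O(q^3).
\end{equation}
The absence of terms of order $q^0$ and $q^1$ agrees with the single field consistency relations \cite{Maldacena,CNS}, which we have not imposed. The first logarithm of $q$ appears in the term
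\begin{equation}\label{logterm}
-\frac{q^4}{8\bar k}\left(7\cos^2\theta-1\right)\ln\frac{\bar k}{q},
\end{equation}
where the fourth power reflects the dimension of the matter stress tensor.

At leading order in slow roll, a cubic vertex which is local in time leads to integrals of the form $\int d\eta\,\eta^ne^{ic_sK\eta}$ with integer $n$. These give rational functions and $\ln K$, but never the logarithm of a single momentum. Consequently (\ref{logterm}) cannot be produced or removed by a constant speed of sound or by any finite number of local counterterms. Its coefficient $\lambda\epsilon$ is a prediction of General Relativity.

\section{The trispectrum}

All three helicities contribute to the four-point function. Consider the channel ${\bf s}={\bf k}_1+{\bf k}_2$, and let ${\bf n}$ be the part of ${\bf k}_1$ orthogonal to ${\bf s}$. Quantities with a tilde refer to the pair $({\bf k}_3,{\bf k}_4)$, and we write $y=\tilde x=k_3+k_4$. The helicity 0 source is $w=w_{12}$, given in (\ref{w2}).

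The helicity 1 source is $T_{0i}^\perp=n_iv$, where
\begin{equation}\label{v}
v=f_{k_1}\partial_\tau f_{k_2}-f_{k_2}\partial_\tau f_{k_1}=(k_1-k_2)\,\tau\,(x+pu)e^{-xu}.
\end{equation}
By (\ref{einstein}) we have $U_i=2n_iv/(M^2s^2)$.

The helicity 2 source is $2(n_in_j)^{TT}f_{k_1}f_{k_2}$. Hence $\gamma_{ij}=4(n_in_j)^{TT}g/M^2$, where
\begin{equation}
-\partial_u^2g+\frac2u\,\partial_ug+s^2g=(1+xu+pu^2)e^{-xu}.
\end{equation}
The solution must decay at large $u$. Since $J$ does not couple to the graviton, $\gamma_{ij}$ and its momentum $a^2\gamma_{ij}'$ are continuous where the two branches meet. This means that $g$ is even in $\tau$ and has no term $u^3$ in its expansion at $u=0$. These conditions give
\begin{equation}\label{g}
g=\frac{x\left[x^2D+p(3s^2-x^2)\right]}{s^3D^2}\,f_s-\frac{(D+2p)(1+xu)+pDu^2}{D^2}\,e^{-xu}.
\end{equation}

Finally, the term proportional to $\beta$ involves the cross term of $(\partial_\tau\varphi)^2+(\nabla\varphi)^2$, which is
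\begin{equation}\label{z}
z=2\left[p^2u^2-{\bf k}_1\cdot{\bf k}_2\,(1+xu+pu^2)\right]e^{-xu}.
\end{equation}

We insert these sources in (\ref{C2}), with $\partial_\eta=-i\partial_\tau$, and differentiate $\ln Z$ four times. Each of the three channels arises twice. The trispectrum is then the tree-level result of \cite{SLS,SSV}, with $M$ replaced by $M_*$, plus
\begin{equation}\label{T}
\boxed{\;\delta T_\zeta=\frac{2A^3}{(k_1k_2k_3k_4)^3}\,\frac{\epsilon H^2}{M^2}\sum_{3\ {\rm channels}}\left[{\cal T}_0+{\cal T}_1+{\cal T}_2+\beta\int d\tau\,z\tilde z\right]\;}
\end{equation}
where
\begin{align}
{\cal T}_0&=\frac43\langle w,\tilde w\rangle,\nonumber\\
{\cal T}_1&=-\frac{4\,{\bf n}\cdot\tilde{\bf n}}{s^2}\left[\langle\partial_\tau v,\partial_\tau\tilde v\rangle+s^2\langle v,\tilde v\rangle\right],\\
{\cal T}_2&=16\left[({\bf n}\cdot\tilde{\bf n})^2-\tfrac12n^2\tilde n^2\right]W(g,\tilde g),\nonumber
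\end{align}
and
\begin{equation}
W(g,\tilde g)=\frac12\left\langle(\partial_\tau^2+s^2)g,(\partial_\tau^2+s^2)\tilde g\right\rangle+2s^2\langle\partial_\tau g,\partial_\tau\tilde g\rangle .
\end{equation}
Every function in these brackets is a finite sum of terms $u^me_x^\pm$, $u^me_y^\pm$ or $u^me_s^\pm$ with $m\le2$, so each bracket is given by (\ref{rule}). The trispectrum therefore consists of rational functions and of the logarithms of $x+s$, $y+s$, $x+y$ and $2s$.

There are two checks on the non-local part of this result. The first is the flat space limit, in which the total energy $E=x+y$ is continued to zero and $D$ becomes the Mandelstam invariant of the channel. Both functions (\ref{seeds}) then behave as $(2/E)\ln(-D/E^2)$, and the leading singularity comes from the terms $u^2e^{-xu}$ and $u^2e^{-yu}$. Put $\cos\vartheta=d/s$, so that $n^2=D\sin^2\vartheta/4$, and let $\psi$ be the angle between ${\bf n}$ and $\tilde{\bf n}$. The three helicities multiply $-48\kappa\,p\tilde p\,D^2E^{-5}\ln(-D/E^2)$ by, respectively,
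\begin{equation}
\frac13P_2(\cos\vartheta)P_2(\cos\tilde\vartheta),\qquad
\frac14\sin2\vartheta\sin2\tilde\vartheta\cos\psi,\qquad
\frac14\sin^2\vartheta\sin^2\tilde\vartheta\cos2\psi .
\end{equation}
By the addition theorem for Legendre polynomials their sum is $P_2(\cos\Theta)/3$, where $\Theta$ is the scattering angle. We thus recover the spin 2 amplitude $-(NG_N^2/90)D^2P_2(\cos\Theta)\ln(-D)$ which follows from (\ref{dressed}) or (\ref{flatop}).

The second check tests the factor $\ln a^2$ in (\ref{GC}). De Sitter symmetry fixes the shape of the correlator $\langle\gamma\zeta\zeta\rangle$ \cite{MRT}. Its tree-level value is proportional to $g(0)$, while the loop correction is proportional to $W(f_s,g)$. Integrating by parts, we have
\begin{equation}
W(f_s,f_x)=\frac12\left\langle(\partial_\tau^2-s^2)f_s,(\partial_\tau^2-s^2)f_x\right\rangle+2\kappa s^2\int\frac{d\tau}{\tau}\,\partial_\tau(f_sf_x).
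\end{equation}
The logarithms cancel in the first term, which equals $2\bar\alpha s^3+4\kappa s^2x^2/(x+s)$. The second term equals $-4\kappa s^2(x^2+xs+s^2)/(x+s)$. Their sum is $(2\bar\alpha-4\kappa)s^3$ for every $x$. Since $g$ is a combination of $f_s$, $f_x$ and $\partial_xf_x$, it follows that $W(f_s,g)=(2\bar\alpha-4\kappa)s^3g(0)$, as the symmetry requires.

\section{Bounds from the Cosmic Microwave Background}

For an equilateral triangle of unit side we have $S_\epsilon=5$, $S_c=-7/3$ and $\sum F=\frac23\ln\frac32-\frac43$. With the usual normalization $B_\zeta=\frac{18}{5}f_{NL}A^2/k^6$, equation (\ref{B}) gives
\begin{equation}\label{fNL}
f_{NL}^{\rm eq}=\frac{5}{12}(1-n_s)+\frac{25}{36}\epsilon_*-\frac{35}{108}\Delta-\frac{5}{54}\left(2-\ln\frac32\right)\lambda\epsilon .
\end{equation}
The division of this number among the last three terms depends on our definition of $\bar\alpha$. Their sum does not, and neither does the logarithm (\ref{logterm}).

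We can now compare with \cite{CCF}. The speed of sound proposed there, inserted in (\ref{local}), would give $\Delta=6\lambda\epsilon$ and no further shape. We find that this has the right parametric size. However, $\Delta$ is not a prediction of the low energy theory, since it depends on $\alpha$ and $\beta$. What the theory predicts is the term $-2\lambda\epsilon\ln(H/\mu)$ in $\Delta$, a related shift of $\epsilon_*$, and the shape (\ref{F}).

In terms of the scalar amplitude $A_s\approx2.1\times10^{-9}$ and the tensor-to-scalar ratio $r\approx16\epsilon$, we have $\lambda=NrA_s/360$. The last term of (\ref{fNL}) is then
\begin{equation}
-0.148\,\lambda\epsilon\approx-5.4\times10^{-14}\,Nr^2 .
\end{equation}
Our expansion requires $\lambda\lesssim1$. Together with $r<0.036$ \cite{BK}, this limits the size of that term to about $3\times10^{-4}$, whereas the measured value is $f_{NL}^{\rm eq}=-26\pm47$ \cite{Planck}. Present limits on non-Gaussianity therefore do not constrain $N$ within the range of validity of the calculation.

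\section{Conclusion}

We have calculated the non-Gaussianities which arise when the graviton exchanged between inflatons is dressed by conformal matter. At order $NG_N^2$ and to leading order in slow roll, the bispectrum and the trispectrum are elementary functions of the momenta. Their non-local part depends on the matter sector only through the central charge $c$. In the bispectrum it is a new shape, which is regular for folded triangles, obeys the consistency relations, and contains a term $q^4\ln q$ that no local interaction can imitate. This establishes the non-Gaussianity anticipated in \cite{CCF} and shows that a speed of sound does not describe it. We have not treated massive or non-conformally coupled fields, for which the kernel (\ref{GC}) is different, nor higher orders in $NG_NH^2$.

\end{document}
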